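\documentclass[10pt, oneside]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}

\numberwithin{equation}{section}

\title{Low Regularity Bounds for the Benjamin--Ono Equation by Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Talbut's uniform-in-time bounds for the Benjamin--Ono equation in the Besov spaces $B^{s,2}_r$, for $-\frac12<s<0$ and $1\le r\le\infty$, on the line and on the circle. The proof transports a test function along a linear Schr\"odinger equation that conserves an explicit energy. It requires no determinant, no resolvent, and no continuity argument.
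\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Benjamin--Ono equation
\begin{equation}\label{BO}\tag{BO}
q_t=-Hq''+2qq',
\end{equation}
where $q$ is real-valued, $x$ ranges over $\bbR$ or $\bbR/\bbZ$, and $H$ is the Fourier multiplier with symbol $-i\sgn(\xi)$. The equation describes internal waves in deep water; \cite{ggm} contains a recent survey. By a \emph{classical solution} we mean a solution in $C^0_tH^3_x\cap C^1_tH^1_x$ defined for all $t\in\bbR$. Every real initial datum in $H^3$ gives rise to one \cite{abfs}.

The scaling-critical Sobolev index for \eqref{BO} is $s=-\frac12$, whereas the polynomial conservation laws control Sobolev norms only down to $s=0$. Talbut \cite{talbut} obtained a priori bounds throughout the interval between these values. Well-posedness in $H^s$ for $s>-\frac12$ was later established by G\'erard, Kappeler, and Topalov \cite{gkt} on the circle, and by Killip, Laurens, and Vi\c{s}an \cite{klv} in both geometries. Our purpose is to give an elementary proof of Talbut's result.

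\begin{theorem*}
Fix $-\frac12<s<0$ and $1\le r\le\infty$. Every classical solution of \eqref{BO}, on the line or the circle, satisfies
\[
\Big(1+\|q(0)\|_{B^{s,2}_r}^{\frac2{1+2s}}\Big)^{s}\sup_{t\in\bbR}\|q(t)\|_{B^{s,2}_r}
\lesssim_s\|q(0)\|_{B^{s,2}_r}
\lesssim_s\Big(1+\|q(0)\|_{B^{s,2}_r}^{\frac2{1+2s}}\Big)^{-s}\inf_{t\in\bbR}\|q(t)\|_{B^{s,2}_r}.
\]
In particular, taking $r=2$, the same holds with $H^s$ in place of $B^{s,2}_r$.
\end{theorem*}

The Besov norms are defined in section 3, where this statement is proved as Theorem~\ref{main}.

We first recall the earlier proofs. Both are built on the Lax operator $L=-i\partial_x-C_+q$, which acts on the Hardy space; here $C_+$ is the projection onto nonnegative frequencies. Talbut, adapting the method of Killip, Vi\c{s}an, and Zhang \cite{kvz}, expands the logarithm of a renormalized perturbation determinant of $L$ as a series of traces and shows that its time derivative telescopes. (The same method is applied to the intermediate long wave equation in \cite{hkv}.) Killip, Laurens, and Vi\c{s}an \cite{klv} reprove the $H^s$ bounds without traces, using
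\[
\beta(\kappa;q)=\langle C_+q,(L+\kappa)^{-1}C_+q\rangle .
\]
Theirs is the simplest earlier argument known to us and the closest to ours; it is summarized in \cite[Section 3]{cflop}. One constructs and estimates the resolvent, differentiates $\beta$ with respect to $q$ to show that it is conserved, and compares an integral of $\beta$ over $\kappa$ with the squared Sobolev norm. In both proofs the conserved quantity is compared with a norm of $q(t)$ under the condition that $\kappa$ is large in terms of $q(t)$, so a continuity argument is needed to finish.

We work instead with the explicit energy
\begin{equation}\label{energy}
E(\kappa;q,f):=\int \bar f\,(\kappa f-if')-q\big(|1+f|^2-1\big)\,dx ,
\end{equation}
in which $f$ is a test function with nonnegative frequencies. Integration by parts shows that $E$ is constant in time whenever $q$ solves \eqref{BO} and $f$ solves the linear Schr\"odinger equation
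\begin{equation}\label{schrodinger}
f_t=-if''+2\kappa f'-V(1+f),\qquad V:=q'+iHq'.
\end{equation}
We can therefore argue by duality. To estimate the frequencies of $q(t_0)$ in $[0,\kappa]$, we take a multiple of that part of $q(t_0)$ as $f(t_0)$ and solve \eqref{schrodinger} back to time $0$. If those frequencies were large, then $E$ would be very negative at time $t_0$. But at time $0$, the Cauchy--Schwarz inequality bounds $E$ from below, whatever $f(0)$ may be. Only this last step needs $\kappa$ to be large, and it involves only $q(0)$. For that reason no continuity argument is required. The two geometries are treated together, with no reduction to mean zero on the circle.

The objects in this argument have a history. Written for $1+f$, equation \eqref{schrodinger} is, up to normalization, the time part of the linear system of Nakamura \cite{nakamura} and Bock and Kruskal \cite{bock-kruskal}; see also \cite{fokas-ablowitz}. Transporting vectors by the second operator of a Lax pair is a standard device, used for \eqref{BO} in \cite{gerard}, for example. When $L+\kappa$ is positive definite, completing the square gives $\inf_fE=-\beta$, and the minimizer is the gauge $(L+\kappa)^{-1}C_+q$ of \cite{klv}. What we add is the observation that \emph{every} solution of \eqref{schrodinger} with nonnegative frequencies conserves $E$, so that the minimizer need never be constructed, together with a choice of test function that needs no prior bound on $q(t_0)$. None of the results cited above is used in the proof.

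Section 2 carries out this argument at a single frequency scale, and section 3 sums over the scales.

\subsection{Notation and Preliminaries}

The notation $X\lesssim_sY$ means $X\le CY$ with $C$ depending only on $s$; without the subscript, $C$ is absolute. Primes denote derivatives in $x$.

In both geometries we set $\hat f(\xi)=\int e^{-ix\xi}f(x)\,dx$. Let $\mu$ be the measure $\frac1{2\pi}d\xi$ in the case of the line, and counting measure on $2\pi\bbZ$ in the case of the circle. With respect to $\mu$, the inversion, Plancherel, and convolution formulas hold with constant $1$. If $F\ge0$ is nonincreasing on $[0,\infty)$, then
\begin{equation}\label{integral-test}
\int_{\xi\ge0}F\,d\mu\le F(0)+\int_0^\infty F(\xi)\,d\xi .
\end{equation}
We write $P_{\le\kappa}$ for the sharp projection onto frequencies $|\xi|\le\kappa$. Recall that $|\hat q|$ is even when $q$ is real.

Let $H^2_+$ consist of those $f$ in the Sobolev space $H^2$ with $\hat f(\xi)=0$ for $\xi<0$; on the circle it contains the constants. Since $H^2$ is an algebra and frequencies add under multiplication, $H^2_+$ is a closed subalgebra of $H^2$. For $f\in H^2_+$ and $\kappa\ge1$ we put
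\[
\|f\|_\kappa^2:=\int\bar f\,(\kappa f-if')\,dx=\int_{\xi\ge0}(\kappa+\xi)|\hat f(\xi)|^2\,d\mu(\xi).
\]

The potential in \eqref{schrodinger} has Fourier transform $\hat V(\xi)=i(\xi+|\xi|)\hat q(\xi)$, which vanishes for $\xi\le0$. Thus, for a classical solution $q$, we have $V\in C^0_tH^2_+$ and
\begin{equation}\label{orthogonal}
\int Vf\,dx=\int\hat V(\xi)\hat f(-\xi)\,d\mu(\xi)=0\qquad\text{for all }f\in H^2_+ .
\end{equation}
We need to know that \eqref{schrodinger} can be solved, but we need no bound on the solution.

\begin{lemma}\label{existence}
Let $q$ be a classical solution of \eqref{BO}, and let $\kappa\ge1$, $t_0\in\bbR$, and $f_0\in H^2_+$. Then \eqref{schrodinger} has a global solution $f\in C^0_tH^2_+\cap C^1_tL^2$ with $f(t_0)=f_0$.
\end{lemma}

\begin{proof}
The multipliers $S(t)$ with symbols $e^{it(\xi^2+2\kappa\xi)}$ form a strongly continuous unitary group on $H^2_+$. Multiplication by $V(t)$ is a bounded operator on $H^2_+$ that depends continuously on $t$. Hence, on any compact interval containing $t_0$, consecutive Picard iterates for
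\[
f(t)=S(t-t_0)f_0-\int_{t_0}^tS(t-\tau)\big[V(\tau)+V(\tau)f(\tau)\big]\,d\tau
\]
differ by $O(C^n/n!)$ in $C^0_tH^2_+$, for some $C$ depending on $q$ and the interval. Their limit solves this integral equation, and differentiating it in $L^2$ gives \eqref{schrodinger}.
\end{proof}

\section{Conservation of the Auxiliary Energy}

We begin with the lower bound on $E$ that will be applied at time $0$. For real $q\in L^2$ and $\kappa\ge1$, define nonnegative numbers $b$ and $\delta$ by
\[
b(\kappa;q)^2:=\int_{\xi\ge0}\frac{|\hat q(\xi)|^2}{\kappa+\xi}\,d\mu(\xi),
\qquad
\delta(\kappa;q)^2:=2\int_{\eta\ge0}\frac{b(\kappa+\eta;q)^2}{\kappa+\eta}\,d\mu(\eta).
\]
The double integral in the next proof also appears in \cite{talbut}, as a Hilbert--Schmidt norm.

\begin{lemma}\label{lower-bound}
If $\delta(\kappa;q)\le\frac12$, then $E(\kappa;q,f)\ge-2b(\kappa;q)^2$ for all $f\in H^2_+$.
\end{lemma}

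\begin{proof}
By Plancherel and Cauchy--Schwarz, $|\int qf\,dx|\le b\|f\|_\kappa$ and
\begin{align*}
\Big|\int q|f|^2\,dx\Big|^2
&=\Big|\iint\hat q(\xi-\eta)\hat f(\eta)\overline{\hat f(\xi)}\,d\mu(\xi)\,d\mu(\eta)\Big|^2\\
&\le\|f\|_\kappa^4\iint_{\xi,\eta\ge0}\frac{|\hat q(\xi-\eta)|^2}{(\kappa+\xi)(\kappa+\eta)}\,d\mu(\xi)\,d\mu(\eta).
\end{align*}
The last integrand is symmetric in $\xi$ and $\eta$. Substituting $\xi\mapsto\xi+\eta$ shows that the region $\xi\ge\eta$ contributes $\frac12\delta^2$, so the whole integral is at most $\delta^2\le\frac14$. Therefore
\[
E=\|f\|_\kappa^2-\int q|f|^2\,dx-2\re\int qf\,dx\ge\tfrac12\|f\|_\kappa^2-2b\|f\|_\kappa\ge-2b^2.\qedhere
\]
\end{proof}

The next computation is the only one that uses the equation \eqref{BO}.

\begin{theorem}\label{conservation}
Let $q$ be a classical solution of \eqref{BO}, and let $f\in C^0_tH^2_+\cap C^1_tL^2$ solve \eqref{schrodinger}. Then $E(\kappa;q(t),f(t))$ is independent of $t$.
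\end{theorem}

\begin{proof}
Define the real functions $\rho:=|1+f|^2-1$ and $p:=\im\big[(1+\bar f)f'\big]$, so that
\begin{equation}\label{densities}
E=\|f\|_\kappa^2-\int q\rho\,dx,\qquad \bar f(1+f)=\rho-f,\qquad (1+\bar f)f'=\tfrac12\rho'+ip .
\end{equation}
We have $f,\rho\in C^0_tH^2\cap C^1_tL^2$ and $p\in C^0_tH^1$, which justifies the differentiations and integrations by parts below. We show that the two terms of $E$ have the same time derivative.

Multiplying \eqref{schrodinger} by $2(1+\bar f)$ and taking real parts gives
\[
\rho_t=2p'+2\kappa\rho'-2q'(1+\rho).
\]
Together with \eqref{BO} and $\int qq'\,dx=0$, this yields
\begin{align}
\frac d{dt}\int q\rho\,dx
&=\int(-Hq''+2qq')\rho+2q(p+\kappa\rho)'-2qq'(1+\rho)\,dx\notag\\
&=\int(Hq')\rho'-2q'(p+\kappa\rho)\,dx.\label{potential-part}
\end{align}

Next, $\frac d{dt}\|f\|_\kappa^2=2\re\int(\kappa\bar f+i\bar f')f_t\,dx$. The terms $-if''+2\kappa f'$ in $f_t$ contribute
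\[
2\re\int i(\kappa+\xi)(\xi^2+2\kappa\xi)|\hat f(\xi)|^2\,d\mu(\xi)=0 .
\]
For the remaining term we use \eqref{densities}, and then \eqref{orthogonal} and $V=q'+iHq'$:
\begin{align*}
\frac d{dt}\|f\|_\kappa^2
&=-2\re\int V(\kappa\bar f+i\bar f')(1+f)\,dx\\
&=-2\re\int V\big(\kappa\rho-\kappa f+p+\tfrac i2\rho'\big)\,dx
=\int(Hq')\rho'-2q'(p+\kappa\rho)\,dx.
\end{align*}
This agrees with \eqref{potential-part}.
\end{proof}

Choosing the test function now gives a bound on the low frequencies of $q$ for all time.

\begin{corollary}\label{one-scale}
Let $q$ be a classical solution of \eqref{BO}. Suppose that $\kappa\ge1$ and that $b(\kappa;q(0))$ and $\delta(\kappa;q(0))$ are both at most $\frac12$. Then
\[
\sup_{t\in\bbR}\|P_{\le\kappa}q(t)\|_{L^2}\le5\sqrt\kappa\,b(\kappa;q(0)).
\]
\end{corollary}

\begin{proof}
Fix $t_0\in\bbR$. Define $g\in H^2_+$ by $\hat g=\mathbf 1_{[0,\kappa]}\,\hat q(t_0)$, and let $a:=\|g\|_{L^2}$. Then
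\[
\int q(t_0)g\,dx=a^2,\qquad\|g\|_\kappa^2\le2\kappa a^2,\qquad\|P_{\le\kappa}q(t_0)\|_{L^2}\le\sqrt2\,a,\qquad\|g\|_{L^\infty}\le\sqrt{2\kappa}\,a .
\]
The last bound follows from Cauchy--Schwarz, since $\mu([0,\kappa])\le2\kappa$ by \eqref{integral-test}. The frequencies of $|g|^2$ lie in $[-\kappa,\kappa]$, and so
\[
\Big|\int q(t_0)|g|^2\,dx\Big|\le\|P_{\le\kappa}q(t_0)\|_{L^2}\|g\|_{L^2}\|g\|_{L^\infty}\le2\sqrt\kappa\,a^3 .
\]
With $\lambda:=\frac12(\kappa+\sqrt\kappa\,a)^{-1}$, it follows that
\[
E(\kappa;q(t_0),\lambda g)\le2\lambda^2a^2(\kappa+\sqrt\kappa\,a)-2\lambda a^2=-\lambda a^2 .
\]

Use Lemma~\ref{existence} to solve \eqref{schrodinger} with $f(t_0)=\lambda g$, and write $b=b(\kappa;q(0))$. By Lemma~\ref{lower-bound} and Theorem~\ref{conservation},
\[
-2b^2\le E(\kappa;q(0),f(0))=E(\kappa;q(t_0),\lambda g)\le-\lambda a^2 .
\]
As $b\le\frac12$, we obtain $a^2\le4b^2(\kappa+\sqrt\kappa\,a)\le4\kappa b^2+2\sqrt\kappa\,ba$, that is, $(a-\sqrt\kappa\,b)^2\le5\kappa b^2$. The claim follows because $\sqrt2\,(1+\sqrt5)<5$.
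\end{proof}

\section{Control of Besov Norms}

From now on $M$ and $N$ range over $\{1,2,4,\ldots\}$. Put $P_1=P_{\le1}$ and $P_N=P_{\le N}-P_{\le N/2}$ for $N\ge2$. The Besov norms are
\[
\|q\|_{B^{s,2}_r}:=\big\|N^s\|P_Nq\|_{L^2}\big\|_{\ell^r_N}.
\]
Other standard choices of dyadic blocks give equivalent norms, and $B^{s,2}_2=H^s$. It remains to estimate $b$ and $\delta$ by these norms. This is a summation over scales of the kind performed in \cite[Lemma 3.2]{kvz} and \cite[Lemma 3.1]{talbut}.

\begin{lemma}\label{scales}
Let $-\frac12<s<0$ and $1\le r\le\infty$, and let $q\in L^2$ be real. Then
\begin{equation}\label{sum}
\big\|N^{\frac12+s}\,b(N;q)\big\|_{\ell^r_N}\lesssim_s\|q\|_{B^{s,2}_r},
\end{equation}
and for every real $\kappa\ge1$,
\begin{equation}\label{decay}
b(\kappa;q)+\delta(\kappa;q)\lesssim_s\kappa^{-\frac12-s}\|q\|_{B^{s,2}_r}.
\end{equation}
\end{lemma}

\begin{proof}
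At the frequencies of $P_Mq$ we have $N+|\xi|\ge\frac12\max\{N,M\}$. Hence
\[
N^{\frac12+s}\,b(N;q)\lesssim\sum_M\min\Big\{\big(\tfrac NM\big)^s,\big(\tfrac NM\big)^{\frac12+s}\Big\}\,M^s\|P_Mq\|_{L^2}.
\]
The kernel is summable over $N/M\in2^{\bbZ}$ because $s<0<\frac12+s$, so Young's inequality gives \eqref{sum}. The bound on $b$ in \eqref{decay} follows for dyadic $\kappa$, and then for all $\kappa\ge1$ because $b$ is nonincreasing in $\kappa$. Inserting that bound into the definition of $\delta$ and using \eqref{integral-test}, we find
\[
\delta(\kappa;q)^2\lesssim_s\|q\|_{B^{s,2}_r}^2\int_{\eta\ge0}(\kappa+\eta)^{-2-2s}\,d\mu(\eta)\lesssim_s\kappa^{-1-2s}\|q\|_{B^{s,2}_r}^2.\qedhere
\]
\end{proof}

We can now prove the theorem stated in the introduction.

\begin{theorem}\label{main}
Fix $-\frac12<s<0$ and $1\le r\le\infty$. Given a classical solution $q$ of \eqref{BO} on the line or the circle, write $A(t)=\|q(t)\|_{B^{s,2}_r}$. Then for all $t\in\bbR$,
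\[
\Big(1+A(0)^{\frac2{1+2s}}\Big)^{s}A(t)\lesssim_sA(0)\lesssim_s\Big(1+A(0)^{\frac2{1+2s}}\Big)^{-s}A(t).
\]
\end{theorem}

\begin{proof}
By \eqref{decay}, there is a dyadic number
\[
1\le\kappa_0\lesssim_s1+A(0)^{\frac2{1+2s}}
\]
such that the hypotheses of Corollary~\ref{one-scale} hold for every $\kappa\ge\kappa_0$. For $N\ge\kappa_0$, the corollary with $\kappa=N$ gives
\[
N^s\|P_Nq(t)\|_{L^2}\le5N^{\frac12+s}\,b(N;q(0)).
\]
For $N<\kappa_0$, the corollary with $\kappa=\kappa_0$ and \eqref{decay} give
\[
N^s\|P_Nq(t)\|_{L^2}\le5N^s\sqrt{\kappa_0}\,b(\kappa_0;q(0))\lesssim_sN^s\kappa_0^{-s}A(0).
\]
Take the $\ell^r_N$ norm, using \eqref{sum} and $\sum_NN^s\lesssim_s1$. The result is $A(t)\lesssim_s\kappa_0^{-s}A(0)$, which proves the first inequality.

The second inequality is immediate if $A(t)\ge A(0)$. If $A(t)<A(0)$, we apply the first inequality to the solution $q(t+\cdot)$ at time $-t$ and obtain
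\[
A(0)\lesssim_s\Big(1+A(t)^{\frac2{1+2s}}\Big)^{-s}A(t)\le\Big(1+A(0)^{\frac2{1+2s}}\Big)^{-s}A(t).\qedhere
\]
\end{proof}

\end{document}
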